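\documentclass[12pt]{amsart}
\usepackage{amscd,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\dz}{\partial_z}
\newcommand{\dzb}{\overline{\partial}_z}
\newcommand{\dk}{\partial_k}
\newcommand{\dkb}{\overline{\partial}_k}
\newcommand{\ol}{\overline}
\newcommand{\ra}{\rightarrow}
\newcommand{\SI}{{\mathcal S}}
\newcommand{\TT}{{\mathcal T}^+}
\newcommand{\QQ}{{\mathcal Q}^+}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\T}{{\mathbf t}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}

\numberwithin{equation}{section}

\begin{document}

\title[Novikov-Veselov equation and conductivity type]
{The Novikov-Veselov Equation and the Inverse Scattering Method:
A Short Proof that Conductivity Type is Preserved}
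\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The inverse scattering method for the zero-energy Novikov-Veselov equation
requires potentials without exceptional points. A theorem of Lassas, Mueller,
Siltanen and Stahel states that smooth, compactly supported, rotationally
symmetric data of conductivity type evolve into real potentials of conductivity
type, with no exceptional points and with the prescribed scattering transform.
A short, self-contained proof is given here. One first-order $\dbar$ system,
solved among bounded continuous functions, settles the direct and the inverse
problem together. No earlier result of scattering theory is used. Rotational
symmetry is not needed, and the evolved potential is shown to be a Schwartz
function.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
At zero energy the Novikov-Veselov equation \cite{VN} reads
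\begin{equation}\label{NV}
  \frac{\partial q_\tau}{\partial\tau}
  =-\dz^3q_\tau-\dzb^3q_\tau+\frac34\,\dz(q_\tau v_\tau)
   +\frac34\,\dzb(q_\tau\ol{v}_\tau),
  \qquad \dzb v_\tau=\dz q_\tau ,
\end{equation}
where $z=x+iy$ and $\dzb=\frac12(\partial_x+i\partial_y)$. It extends the
Korteweg-de Vries equation to two space dimensions. Boiti, Leon, Manna and
Pempinelli \cite{BLMP} proposed to solve it by the scheme
\begin{equation}\label{diagram}
\begin{CD}
  \T_0 @>{\ \exp(i\tau(k^3+\ol k^3))\,\cdot\ }>> \T_\tau\\
  @A{\TT}AA @VV{\QQ}V\\
  q_0 @. q_\tau
\end{CD}
\end{equation}
in which $\TT$ and $\QQ$ are the direct and inverse scattering maps, defined in
Section \ref{sec:ISM}. The \emph{inverse scattering evolution} of $q_0$ is thus
\begin{equation}\label{qtau}
  q_\tau:=\QQ\T_\tau,\qquad
  \T_\tau(k):=e^{i\tau(k^3+\ol k^3)}(\TT q_0)(k).
\end{equation}

Can the right-hand arrow in (\ref{diagram}) be reversed? For this $q_\tau$
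should be real, it should decay, and it should have no \emph{exceptional
points}, that is, no values of $k$ at which the scattering problem fails to be
uniquely solvable. None of this is visible from (\ref{qtau}). The appropriate
class of potentials is the following.

\begin{defin}\label{def:cond}
Let $1<p<2$. We say that $q\in L^p(\R^2)$ has conductivity type if
$q=\gamma^{-1/2}\Delta\gamma^{1/2}$, where $\gamma\in L^\infty(\R^2)$ is real,
$\gamma\geq c>0$ almost everywhere, and $\nabla\gamma^{1/2}\in L^p(\R^2)$.
\end{defin}

The main earlier results on (\ref{diagram}) are these.
\begin{itemize}
\item {\bf Nachman 1996} \cite{N}: conductivity type rules out exceptional
points.
\item {\bf Lassas, Mueller and Siltanen 2007} \cite{LMS}: if
$\gamma-1\in C_0^\infty$, then $q_\tau$ is continuous and is $O(|z|^{-2})$ at
infinity.
\item {\bf Lassas, Mueller, Siltanen and Stahel 2011} \cite[Corollary
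7.1]{LMSS}: if $q_0$ is also rotationally symmetric, then $q_\tau$ is real, has
conductivity type and no exceptional points, and $\TT q_\tau=\T_\tau$.
\item {\bf Perry 2014} \cite{P14}: for $\gamma-1\in C_0^\infty$, the function
$q_\tau$ solves (\ref{NV}). The proof combines Bogdanov's Miura map \cite{Bog}
with the scattering theory of the Davey-Stewartson II equation.
\item {\bf Music and Perry 2018} \cite{MP}: the method extends to subcritical
potentials. That paper also repairs a gap in the proof of reality in
\cite{LMSS}.
\item {\bf Nachman, Perry and Tataru 2025} \cite{NPT}: equation (\ref{NV}) is
globally well-posed on the image of $L^2$ under the Miura map.
\end{itemize}

We give a new proof of the theorem of \cite{LMSS}; the full statement is
Corollary \ref{main}. It uses only elementary properties of the Cauchy
transform, Liouville's theorem, the Fredholm alternative, Green's formula and
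interior regularity for $\Delta$.

Like Perry, we pass to the first-order system of Davey-Stewartson theory. What
makes the proof short is that everything needed about this system follows from
the mere boundedness of its solutions. The integration by parts formula
(\ref{recursion}) reproduces its own form, so it can be iterated, and it gives
decay of every order in $z$. That decay shows that the system is symmetric in
$z$ and $k$, so the direct problem needs no separate analysis. Reality and
conductivity type are then read off together from Cauchy's formula at $k=0$.
Appendix \ref{app} credits the ideas taken from earlier work and compares the
proofs.

Section \ref{sec:ISM} contains the definitions, and Section \ref{sec:dbar}
treats the first-order system. We compute $\TT$ in Section \ref{sec:direct} and
$\QQ$ in Section \ref{sec:preserve}, and combine the results in Section
\ref{sec:concl}. We identify $\R^2$ with $\C$, write $dz$ and $dk$ for Lebesgue
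measure and $\SI$ for the Schwartz class, and put
$$
  \langle z\rangle=1+|z|,\qquad E=E(z,k)=e^{-i(kz+\ol k\ol z)}.
$$
Note that $|E|=1$ and $E(z,k)=E(k,z)$. Differential equations are understood in
the sense of distributions.

\section{The inverse scattering method}\label{sec:ISM}

\subsection{The direct scattering map $\TT$}

Let $1<p<2$ and $1/\tilde p=1/p-1/2$, and let $q\in L^p(\R^2)$ be real. For
$k\neq0$, Faddeev's solution of $(-\Delta+q)\psi=0$ is $\psi=e^{ikz}\mu$, where
\begin{equation}\label{schro}
  4\dzb(\dz+ik)\mu=q\mu,\qquad \mu(\,\cdot\,,k)-1\in W^{1,\tilde p}(\R^2).
\end{equation}
The point $k$ is \emph{exceptional} unless (\ref{schro}) has exactly one
solution. At the other points one sets
\begin{equation}\label{defT}
  (\TT q)(k)=\int_{\R^2}\ol{E}\,q\,\mu\,dz .
\end{equation}
A second family of solutions, asymptotic to $e^{ik\ol z}$, also appears in
\cite{LMSS}. For real $q$ it is given by $\ol{\psi(z,-\ol k)}$, so it needs no
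separate treatment.

\subsection{The inverse scattering map $\QQ$}

Given $\T:\C\ra\C$ and $2<r<\infty$, one solves for each $z$ the problem
\begin{equation}\label{dbar}
  \dkb\mu=\frac{\T(k)}{4\pi\ol k}\,E\,\ol\mu,\qquad
  \mu(z,\,\cdot\,)-1\in L^r\cap L^\infty(\C),
\end{equation}
and defines
\begin{equation}\label{defQ}
  (\QQ\T)(z)=\frac{i}{\pi^2}\,\dzb\int_\C\frac{\T(k)}{\ol k}\,E\,\ol\mu\,dk .
\end{equation}

\subsection{The Cauchy transform}

For $f\in L^1\cap L^\infty(\C)$ let
$$
  \CC f(k)=\frac1\pi\int_\C\frac{f(k')}{k-k'}\,dk',\qquad
  \|f\|=\|f\|_{L^1}+2\|f\|_{L^\infty}.
$$
Then $|\CC f|\leq\|f\|$, and $\CC f$ is the only continuous solution of
$\dbar w=f$ that vanishes at infinity. Fubini's theorem gives
$\int g\,\CC f=-\int f\,\CC g$ for $f,g\in L^1\cap L^\infty$. If also
$kf\in L^1\cap L^\infty$, then
\begin{equation}\label{kC}
  k\,\CC f=\frac1\pi\int_\C f\,dk+\CC(kf).
\end{equation}
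Since $\CC$ commutes with derivatives, it follows that for $f\in\SI$ the
function $\CC f$ is smooth and is $O(\langle k\rangle^{-1})$ together with all
its derivatives.

\section{Properties of solutions of the $\dbar$ equations}\label{sec:dbar}

\noindent
Let $X$ be the space of bounded continuous functions $\C\ra\C$, regarded as a
real Banach space. The first lemma is classical \cite{V}.

\begin{lemma}\label{vekua}
Let $a\in\SI$ and $Kw=\CC(a\ol w)$.
\begin{itemize}
\item[(a)] $I-K$ is invertible on $X$, and the norm of the inverse is at most
$1+\|a\|e^{2\|a\|}$.
\item[(b)] The function $(I-K)^{-1}1$ has no zeros.
\item[(c)] If $w\in L^r(\C)$, $1\leq r<\infty$, and $\dbar w=a\ol w$, then $w=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For measurable $w$ let $\theta_w=\CC(a\ol w/w)$, the quotient being $0$ where
$w=0$. Then $|\theta_w|\leq\|a\|$ and $\theta_w$ vanishes at infinity. If $w$
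and $\dbar w$ are locally integrable, the product rule (justified by mollifying
$\theta_w$) gives
\begin{equation}\label{factor}
  \dbar(e^{-\theta_w}w)=e^{-\theta_w}(\dbar w-a\ol w).
\end{equation}

(a) Suppose that $w-Kw=g$ in $X$. Then $v=w-g=Kw$ vanishes at infinity and
$\dbar v-a\ol v=a\ol g$. By (\ref{factor}),
$v=e^{\theta_v}\CC(e^{-\theta_v}a\ol g)$, so
$\|w\|_{L^\infty}\leq(1+\|a\|e^{2\|a\|})\|g\|_{L^\infty}$. The image of the unit
ball under $K$ is equicontinuous and, by (\ref{kC}), uniformly
$O(\langle k\rangle^{-1})$. Hence $K$ is compact and the Fredholm alternative
applies.

(b) For $w=(I-K)^{-1}1$ the function $e^{-\theta_w}w$ is entire and tends to
$1$ at infinity. So $w=e^{\theta_w}$.

(c) Here $e^{-\theta_w}w$ is entire and belongs to $L^r$.
\end{proof}

Fix $s\in\SI$. From now on $K$ denotes the $z$-dependent operator
$Kw=\CC(sE\ol w)$, acting in the variable $k$. Define
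$$
  \mu_\pm(z,\,\cdot\,)=(I\mp K)^{-1}1,\qquad
  m=\tfrac12(\mu_++\mu_-),\qquad n=\tfrac12(\mu_+-\mu_-).
$$
Then $m=1+Kn$ and $n=Km$. Equivalently, for each $z$ the pair $(m,n)$ is the
unique continuous solution of
\begin{equation}\label{ksys}
  \dkb m=sE\ol n,\qquad \dkb n=sE\ol m,\qquad
  (m,n)\ra(1,0)\ \text{ as }|k|\ra\infty .
\end{equation}
The map $z\mapsto sE(z,\,\cdot\,)\in L^1\cap L^\infty$ is smooth with bounded
derivatives, and so is $z\mapsto K$ in the operator norm. By Lemma
\ref{vekua}(a) the inverses $(I\mp K)^{-1}$ are bounded uniformly in $z$, so
they too are smooth with bounded derivatives. Therefore
\begin{equation}\label{bounded}
  \text{$m$, $n$ and all their $z$-derivatives are bounded on $\R^2\times\C$.}
\end{equation}
We define the transform $u=\RR s$ by
\begin{equation}\label{defR}
  \ol{u}=\frac i\pi\,Js,\qquad\text{where}\quad
  (Jf)(z)=\int_\C f\,E\,\ol m\,dk\quad\text{for }f\in L^1(\C).
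\end{equation}

\begin{lemma}\label{decay}
We have $u\in\SI$. For each fixed $k$, $(m,n)\ra(1,0)$ as $|z|\ra\infty$.
\end{lemma}

\begin{proof}
By (\ref{ksys}),
$$
  \dk(E\ol m)=-izE\ol m+\ol s\,n=-izE\ol m+\ol s\,\CC(sE\ol m).
$$
Test this against $f\in\SI$ and move $\CC$ to the other factor. The result is
\begin{equation}\label{recursion}
  iz\,Jf=J\big(\dk f-s\,\CC(\ol sf)\big).
\end{equation}
The function $\dk f-s\,\CC(\ol sf)$ is again in $\SI$, so (\ref{recursion}) can
be iterated. Since $|Jg|\leq\|m\|_{L^\infty}\|g\|_{L^1}$, we conclude that
$z^NJf$ is bounded for every $N$.

In particular $u$ decreases rapidly. By (\ref{bounded}) all derivatives of $u$
are bounded. The Taylor estimate
$$
  |\partial_xu(z)|\leq h^{-1}\big(|u(z+h)|+|u(z)|\big)
  +h\|\partial_x^2u\|_{L^\infty},\qquad h=\langle z\rangle^{-N},
$$
and its analogue for $\partial_y$ show that $\nabla u$ decreases rapidly. By
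induction, $u\in\SI$.

As $\SI$ is dense in $L^1$, we have $Jf(z)\ra0$ as $|z|\ra\infty$ for every
$f\in L^1$. The choice $f(k')=s(k')/(\pi(k-k'))$ gives $n(z,k)\ra0$. Then
$m-1=\CC(sE\ol n)\ra0$ by dominated convergence.
\end{proof}

\begin{lemma}\label{zlemma}
The functions $m$ and $n$ satisfy
\begin{equation}\label{zsys}
  \dzb m=u\,n,\qquad (\dz+ik)n=\ol u\,m .
\end{equation}
\end{lemma}

\begin{proof}
Put $A=\dzb m$ and $B=(\dz+ik)n$. Differentiating $m=1+Kn$ and $n=Km$, and
using (\ref{kC}) for the term $ikn$, we get
$$
  A=\CC\big(sE(-i\ol k\,\ol n+\ol{\dz n})\big)=KB,\qquad
  B=\CC\big(sE\,\ol{\dzb m}\big)+\frac i\pi\,Js=KA+\ol u .
$$
So $B(z,\,\cdot\,)\in X$ and $(I-K^2)B=\ol u$, while $(I-K^2)m=1$. The operator
$I-K^2=(I-K)(I+K)$ is invertible and complex-linear, and $u$ does not depend on
$k$. Hence $B=\ol um$ and $A=K(\ol um)=uKm=un$.
\end{proof}

\begin{theorem}\label{duality}
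The map $\RR:\SI\ra\SI$ is its own inverse. For $u=\RR s$ we have
\begin{equation}\label{inversion}
  \int_{\R^2}\ol E\,\ol u\,m\,dz=i\pi s(k).
\end{equation}
For fixed $k$, the functions $m-1$ and $n$ and all their $z$-derivatives are
$O(\langle z\rangle^{-1})$.
\end{theorem}

\begin{proof}
Let $\nu=E\ol n$. By Lemmas \ref{decay} and \ref{zlemma},
\begin{equation}\label{dualsys}
  \dzb m=uE\ol\nu,\qquad \dzb\nu=uE\ol m,\qquad
  (m,\nu)\ra(1,0)\ \text{ as }|z|\ra\infty .
\end{equation}
This is problem (\ref{ksys}) with $u$ in place of $s$ and with $z$ and $k$
interchanged. So $(m,\nu)$ is the pair that defines $\RR u$, and Lemma
\ref{zlemma} applied to $u$ gives $(\dk+iz)\nu=\ol{\RR u}\;m$. On the other
hand, (\ref{ksys}) gives
$$
  (\dk+iz)\nu=E\,\ol{\dkb n}=\ol s\,m .
$$
Letting $|z|\ra\infty$ we find $\RR u=s$. Written out by (\ref{defR}), this is
(\ref{inversion}).

For fixed $k$, the right-hand sides in (\ref{dualsys}) are Schwartz functions
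of $z$ by (\ref{bounded}), and $m-1$ and $\nu$ are their Cauchy transforms. This
proves the last statement, since $n=E\ol\nu$.
\end{proof}

\section{Initial data of conductivity type}\label{sec:direct}

\noindent
Call a function $\sigma$ \emph{admissible} if $\sigma>0$ and $\sigma-1\in\SI$.
Then $q=\Delta\sigma/\sigma$ is a real Schwartz function, and it has
conductivity type for every $1<p<2$, with $\gamma=\sigma^2$. The function
$u=\dzb\log\sigma$ is in $\SI$ and satisfies
\begin{equation}\label{miura}
  \tfrac14\,q=\dz u+|u|^2=\dzb\ol u+|u|^2 .
\end{equation}

\begin{theorem}\label{direct}
Let $\sigma$ be admissible, $q=\Delta\sigma/\sigma$ and
$s=\RR(\dzb\log\sigma)$. Then $q$ has no exceptional points, and $\T=\TT q$
satisfies
$$
  \T(k)=4\pi\ol k\,s(k),\qquad \T(-k)=\ol{\T(k)}\qquad(k\neq0).
$$
\end{theorem}

\begin{proof}
Let $u=\dzb\log\sigma$, and let $(m,n)$ solve (\ref{ksys}). By Theorem
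\ref{duality}, $\RR s=u$.

\emph{Existence.} Put $\mu=m+n$. By (\ref{zsys}) and (\ref{miura}),
\begin{equation}\label{divform}
\begin{split}
  \dzb(\dz+ik)\mu&=(\dz+ik)(un)+\dzb(\ol um)\\
  &=(\dz u+|u|^2)\,n+(\dzb\ol u+|u|^2)\,m=\tfrac14\,q\mu .
\end{split}
\end{equation}
By Theorem \ref{duality}, $\mu-1$ and $\nabla_z\mu$ are
$O(\langle z\rangle^{-1})$. Since $\tilde p>2$, the function $\mu$ solves
(\ref{schro}).

\emph{Uniqueness.} Suppose that $h\in W^{1,\tilde p}$ and
$4\dzb(\dz+ik)h=qh$. The functions $A=(\dz+ik-\ol u)h$ and $B=(\dzb-u)h$ are in
$L^{\tilde p}$, and (\ref{miura}) gives $\dzb A=-\ol uB$ and $(\dz+ik)B=-uA$.
Thus $w_\pm=A\pm E\ol B$ satisfy $\dzb w_\pm=\mp\ol uE\,\ol{w_\pm}$, and they
vanish by Lemma \ref{vekua}(c). Now $B=0$ says that $h/\sigma$ is entire. As it
lies in $L^{\tilde p}$, we get $h=0$.

\emph{The transform.} Multiply (\ref{divform}) by $4\ol E$ and integrate. The
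term $\ol E(\dz+ik)(un)=\dz(\ol Eun)$ contributes nothing. Integrating the other
term by parts and using (\ref{inversion}), we obtain
$$
  \T(k)=-4i\ol k\int_{\R^2}\ol E\,\ol u\,m\,dz=4\pi\ol k\,s(k).
$$

\emph{Symmetry.} Let $F=e^{ikz}(\mu(z,k)-1)$ and
$G=e^{i\ol k\ol z}(\ol{\mu(z,-k)}-1)$. The product of the two exponentials is
$\ol E$, so $F\nabla G$ and $G\nabla F$ are $O(\langle z\rangle^{-2})$. Moreover
$\Delta F=qe^{ikz}\mu(z,k)$ and $\Delta G=qe^{i\ol k\ol z}\,\ol{\mu(z,-k)}$.
Green's formula on large discs therefore gives
$$
  0=\int_{\R^2}(G\Delta F-F\Delta G)\,dz
   =\int_{\R^2}\ol E\,q\,\big(\ol{\mu(z,-k)}-\mu(z,k)\big)\,dz,
$$
and the last integral is $\ol{\T(-k)}-\T(k)$.
\end{proof}

\section{Preservation of conductivity type}\label{sec:preserve}

\noindent
We now show that the two properties of $\T$ found in Theorem \ref{direct} are
also sufficient.

\begin{theorem}\label{inverse}
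Let $s\in\SI$, and suppose that $\T(k)=4\pi\ol k\,s(k)$ satisfies
$\T(-k)=\ol{\T(k)}$. Then $\QQ\T$ is well-defined, and there is an admissible
$\sigma$ such that
$$
  \RR s=\dzb\log\sigma,\qquad \QQ\T=\Delta\sigma/\sigma .
$$
\end{theorem}

\begin{proof}
We use the functions $\mu_\pm$, $m$, $n$, $\nu$ and $u=\RR s$ of Section
\ref{sec:dbar}.

\emph{Positivity at $k=0$.} Fix $z$ and a sign, and write
$w=\mu_\pm(z,\,\cdot\,)$ and $P(k)=w(k)w(-k)$. Since $\dkb w=\pm sE\ol w$,
$$
  \frac{\dkb P}{k}=\pm\frac{1}{4\pi|k|^2}
  \Big(\T(k)\,E\,\ol{w(k)}\,w(-k)+\T(-k)\,\ol E\,w(k)\,\ol{w(-k)}\Big).
$$
The two terms in parentheses are complex conjugates, so $\dkb P/k$ is real. Also
$\dkb P\in L^1\cap L^\infty$ and $P\ra1$ at infinity. Hence $P=1+\CC(\dkb P)$,
and
\begin{equation}\label{square}
  \mu_\pm(z,0)^2=P(0)=1-\frac1\pi\int_\C\frac{\dkb P}{k}\,dk\ \in\ \R .
\end{equation}
By Lemma \ref{vekua}(b), $\mu_\pm(z,0)\neq0$. So the continuous function
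$z\mapsto\mu_\pm(z,0)$ takes its values in the four open half-axes of $\C$, and
by connectedness in only one of them. It tends to $1$ at infinity by Lemma
\ref{decay}. Therefore $\mu_\pm(z,0)>0$.

\emph{The conductivity.} Put $\sigma=\mu_+(\,\cdot\,,0)$. At $k=0$ both $m$ and
$n$ are real, so (\ref{zsys}) reads $\dzb m=un$ and $\dzb n=um$. Adding these
equations gives $\dzb\log\sigma=u$. The real function $\log\sigma$ thus has its
gradient in $\SI$, and it vanishes at infinity. Integration along rays shows
that $\log\sigma\in\SI$, so $\sigma$ is admissible.

\emph{The potential.} By (\ref{kC}), $\mu_+-1=K\mu_+=O(\langle k\rangle^{-1})$.
So $\mu_+$ solves (\ref{dbar}), and it is the only solution by Lemma
\ref{vekua}(c). Since $E\ol{\mu_+}=E\ol m+\nu$, formulas (\ref{defQ}),
(\ref{defR}) and (\ref{dualsys}) give
$$
  \QQ\T=4\dzb\ol u+\frac{4i}{\pi}\int_\C s\,\dzb\nu\,dk
  =4\dzb\ol u+\frac{4i}{\pi}\,u\,Js=4\big(\dzb\ol u+|u|^2\big).
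$$
By (\ref{miura}) this equals $\Delta\sigma/\sigma$.
\end{proof}

\section{Conclusion}\label{sec:concl}

\noindent
The main result contains \cite[Corollary 7.1]{LMSS} as the case in which $q_0$
is rotationally symmetric.

\begin{cor}\label{main}
Let $q_0\in C_0^\infty(\R^2)$ be real and of conductivity type, with
$\gamma\equiv1$ outside the support of $q_0$. More generally, let
$q_0=\Delta\sigma_0/\sigma_0$ with $\sigma_0$ admissible. Define $\T_\tau$ and
$q_\tau$ by (\ref{qtau}). Then for every $\tau\in\R$:
\begin{itemize}
\item[(i)] $q_\tau$ is a real-valued Schwartz function. In particular it is
continuous, belongs to $L^p(\R^2)$ for all $1<p<2$, and satisfies
$|q_\tau(z)|\leq C\langle z\rangle^{-2}$ with $C=C(q_0,\tau)$.
\item[(ii)] $q_\tau$ has conductivity type and has no exceptional points.
\item[(iii)] $(\TT(\QQ\T_\tau))(k)=\T_\tau(k)$ for all $k\neq0$.
\end{itemize}
\end{cor}

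\begin{proof}
Under the first hypothesis, $\sigma_0=\gamma^{1/2}$ solves
$\Delta\sigma_0=q_0\sigma_0$. It is therefore smooth, and
$\sigma_0-1\in C_0^\infty$. So $\sigma_0$ is admissible in either case.

By Theorem \ref{direct}, $\T_0=4\pi\ol k\,s_0$ with $s_0\in\SI$, and
$\T_0(-k)=\ol{\T_0(k)}$. The phase $\tau(k^3+\ol k^3)$ is a real odd polynomial.
Hence $\T_\tau=4\pi\ol k\,s_\tau$ with $s_\tau\in\SI$, and
$\T_\tau(-k)=\ol{\T_\tau(k)}$. Theorem \ref{inverse} provides an admissible
$\sigma_\tau$ with $q_\tau=\Delta\sigma_\tau/\sigma_\tau$ and
$\dzb\log\sigma_\tau=\RR s_\tau$. This proves (i) and shows that $q_\tau$ has
conductivity type. By Theorem \ref{direct}, $q_\tau$ has no exceptional points,
and by Theorem \ref{duality}
$$
  \TT q_\tau=4\pi\ol k\,\RR\RR s_\tau=4\pi\ol k\,s_\tau=\T_\tau .
$$
\end{proof}

Theorems \ref{duality}, \ref{direct} and \ref{inverse} also describe the range
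of the scattering map. It is a bijection from the potentials
$\Delta\sigma/\sigma$ with $\sigma$ admissible onto the functions $\T$ with
$\T/\ol k\in\SI$ and $\T(-k)=\ol{\T(k)}$, and its inverse is $\QQ$. Corollary
\ref{main} therefore remains true when $\tau(k^3+\ol k^3)$ is replaced by any
real odd polynomial in $(k_1,k_2)$, where $k=k_1+ik_2$.

\appendix

\section{Connections to previous work}\label{app}

\subsection{Remarks on the results of Lassas, Mueller, Siltanen and Stahel}

The proof in \cite{LMSS} starts from Nachman's theory \cite{N} and from the
mapping properties established in \cite{SMI,LMS}. It adds decay estimates for
$\mu(z,0)$ and its gradient. Because only the bound
$q_\tau=O(\langle z\rangle^{-2})$ is available there, the identity
$\TT q_\tau=\T_\tau$ then requires an approximation argument. Here Lemma
\ref{decay} replaces the decay estimates, and no approximation is needed. The
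computation in Lemma \ref{zlemma} is a first-order version of the commutator
argument in \cite[Lemma 5.1]{LMSS}.

Reality is deduced in \cite[Section 4]{LMSS} from the fact that
$\mathrm{Im}\,q_\tau$ is invariant under rotation by $2\pi/3$ and odd under
$z\mapsto\ol z$. These two properties do not suffice, as the function
$e^{-|z|^2}\mathrm{Im}\,z^3$ shows. The present proof does not use that step.

\subsection{Remarks on the results of Perry}

The closest earlier work is \cite{P14}. The idea of reducing the problem to the
system (\ref{ksys}), (\ref{zsys}) through the Miura map (\ref{miura}) of
\cite{Bog}, and of identifying the two inverse scattering constructions, is
taken from there. The system itself goes back to Fokas and Ablowitz \cite{FA}
and Beals and Coifman \cite{BC}. Brown and Uhlmann \cite{BU} applied it to
conductivities. The statement of Theorem \ref{duality} is known \cite{BC,Sung},
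and we claim novelty only for the proofs in this paper, not for the removal of
rotational symmetry.

Perry takes the scattering theory of the system as given. On the Schwartz class
it is developed in Sung's three papers \cite{Sung}. On weighted Sobolev spaces
it is developed in \cite{P16}, by $L^p$ resolvent estimates, finite expansions
and multilinear inequalities of Brascamp-Lieb type. Similarly, \cite{NPT} rests
on the $L^2$ theory of \cite{NRT}. Section \ref{sec:dbar} replaces this input
entirely. Integration by parts followed by substitution of the $\dbar$ equation
is used in \cite[Section 4]{P14}, and operators like the one in
(\ref{recursion}) are familiar as recursion operators of integrable hierarchies.
The simplification here is to keep the identity in closed form, so that no
expansion of $m$ is needed and only its supremum enters.

\subsection{Remarks on the results of Music and Perry}

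The idea behind (\ref{square}), pairing the solutions at $k$ and $-k$, is due to
Grinevich and Manakov \cite{GM}. Music and Perry \cite{MP} adapted their ideas
to prove reality at zero energy. They work with the Schr\"odinger equation,
using the scattering theory of \cite{N,Music}, continuity of the scattering maps
and a density argument, and they obtain the decay of $q_\tau$ from \cite{LMS};
see also the survey \cite{CMMPSS}. Applying the pairing to both $\mu_+$ and
$\mu_-$ yields the positive conductivity and the Miura relation at once. The
uniqueness step in Theorem \ref{direct} is Nachman's argument
\cite[Lemma 1.5]{N} in the notation of the system.

The papers \cite{P14,MP,NPT} allow rougher data and also construct solutions of
the differential equation (\ref{NV}). That question is not part of the theorem
of \cite{LMSS} and is not treated here.

\end{document}
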